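\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\yy}{{\bf y}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\title[Partial regularity for the Beris-Edwards system]
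{A direct proof of existence and partial regularity for the co-rotational
Beris-Edwards system in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Du, Hu and Wang proved that the co-rotational Beris-Edwards system, with the
Landau-De Gennes potential on $\R^3$ or the Ball-Majumdar potential on $\T^3$,
has a global suitable weak solution whose singular set is null for the
$1$-dimensional parabolic Hausdorff measure. We give a simpler proof. Partial
regularity follows from one decay lemma, which needs no smallness assumption and
is proved by mollifying the solution. Existence follows from one approximation
scheme for both potentials, in which the singular potential is left unchanged.
Off the singular set, all spatial derivatives of the solution are locally
Lipschitz in space-time. All time derivatives exist at the times that carry no
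singular point.
\end{abstract}

\maketitle

\section{Introduction}

The Beris-Edwards system \cite{BE} models a nematic liquid crystal by an
incompressible velocity field $\uu$ and a matrix-valued order parameter $Q$. For
its co-rotational form, Du-Hu-Wang \cite{DHW} proved the analogue of the theorem
of Caffarelli-Kohn-Nirenberg \cite{CKN} on the Navier-Stokes equation. The purpose
of this paper is to give a short, self-contained proof of their theorem.

Let $\cS$ be the space of symmetric traceless $3\times3$ matrices, with inner
product $A:B=A_{ij}B_{ij}$. The bulk potential $F$ is a smooth function on an open
convex set $\cD\subset\cS$, and there are two cases.
\begin{enumerate}
\item[(i)] (Landau-De Gennes potential.) The spatial domain is $\Omega=\R^3$,
$\cD=\cS$, and up to an additive constant
$$F(Q)=\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4\big(\tr(Q^2)\big)^2,
\qquad a,b\in\R,\ c>0.$$
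\item[(ii)] (Ball-Majumdar potential.) The spatial domain is
$\Omega=\T^3=\R^3/\mathbb Z^3$, $\cD$ consists of the $Q$ with all eigenvalues in
$(-\frac13,\frac23)$, and $F(Q)=\nu G(Q)-\frac\kappa2|Q|^2$ with $\nu,\kappa>0$.
Here $G(Q)$ is the minimum of $\int_{\mathbb S^2}\rho\log\rho$ over probability
densities $\rho$ with $\int_{\mathbb S^2}(p\otimes p-\frac13I_3)\rho(p)\,dp=Q$,
and $G=\infty$ outside $\cD$.
\end{enumerate}
Of $G$ we use only the following known facts (see \cite{BM, Wilkinson}): it is
smooth and convex on $\cD$, invariant under conjugation by rotations, and tends to
$\infty$ at $\pa\cD$. We subtract a constant so that $G(0)=0$.

Let $f=F'$ be the gradient of $F$ in $\cS$, let $\omega$ be the antisymmetric part
of $\nabla\uu$, and write $[A,B]=AB-BA$. With the normalization of \cite{DHW}, the
system is
\begin{equation}\label{BE}
\begin{cases}
\pa_tQ+\uu\cdot\nabla Q-[\omega,Q]=\Delta Q-f(Q),\\
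\pa_t\uu+\uu\cdot\nabla\uu+\nabla P
=\Delta\uu-\nabla Q:\Delta Q+\Dv[Q,\Delta Q-f(Q)],\\
\Dv\uu=0
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$, with
\begin{equation}\label{IC}
(\uu,Q)|_{t=0}=(\uu_0,Q_0).
\end{equation}

\medskip
\noindent{\bf Notation.} Repeated indices are summed. We write
$(\nabla\uu)_{ij}=\pa_ju_i$, $(\Dv\sigma)_i=\pa_j\sigma_{ij}$,
$(\nabla Q\otimes\nabla Q)_{ij}=\pa_iQ:\pa_jQ$ and
$\Omega_T=\Omega\times(0,T)$. The space of divergence free fields in
$L^2(\Omega,\R^3)$ is ${\bf H}$. For $z=(x,t)$ we put
$\PP_r(z)=B_r(x)\times(t-r^2,t+r^2)$. These cylinders are the balls of the metric
$\max\{|x-y|,|t-s|^{1/2}\}$, and $\mathcal P^1$ is the $1$-dimensional Hausdorff
measure of that metric.

\begin{Definition}
A triple $(\uu,P,Q)$ is a {\it weak solution} of \eqref{BE}--\eqref{IC} if for
every $T<\infty$
$$\uu\in L^\infty_tL^2_x\cap L^2_tH^1_x(\Omega_T),\quad
Q\in L^\infty_tH^1_x\cap L^2_tH^2_x(\Omega_T),\quad P\in L^{3/2}(\Omega_T),$$
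if $Q\in\cD$ a.e.\ and $f(Q)\in L^1_{\rm loc}(\Omega\times[0,\infty))$, and if
\eqref{BE}--\eqref{IC} hold against test functions in
$C_0^\infty(\Omega\times[0,\infty))$.\footnote{In \cite{DHW} these spaces are
written over $(0,\infty)$, but the solution is constructed and estimated on
bounded time intervals. This is the only possible reading, since on $\T^3$ the mean
of $\uu$ is conserved.} We take $(\uu,\nabla Q)$ weakly continuous in $t$ with
values in $L^2$. The solution is {\it suitable} if, for all $t>0$ and
$0\le\phi\in C_0^\infty(\Omega\times(0,t])$,
\begin{equation}\label{lei}
\begin{split}
&\int_\Omega(|\uu|^2+|\nabla Q|^2)\phi(x,t)\,dx
+2\int_{\Omega_t}(|\nabla\uu|^2+|\Delta Q|^2)\phi\\
&\le\int_{\Omega_t}\Big\{(|\uu|^2+|\nabla Q|^2)(\pa_t+\Delta)\phi
+(|\uu|^2+2P)\,\uu\cdot\nabla\phi\\
&\qquad+2\big(\nabla Q\otimes\nabla Q-[Q,\Delta Q-f(Q)]\big):(\uu\otimes\nabla\phi)\\
&\qquad+2(\nabla Q\otimes\nabla Q-|\nabla Q|^2I_3):\nabla^2\phi\\
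&\qquad-2[\omega,Q]:(\nabla\phi\cdot\nabla Q)-2\phi\,\pa_k(f(Q)):\pa_kQ\Big\}.
\end{split}
\end{equation}
\end{Definition}

Global weak solutions were constructed by Paicu-Zarnescu \cite{PZ} in case (i) and
by Wilkinson \cite{Wilkinson} in case (ii); see \cite{PZ1, ZSX} for the
non-co-rotational system. Partial regularity for the Navier-Stokes equation goes
back to Scheffer \cite{S} and \cite{CKN}. Shorter proofs were given by Lin
\cite{Lin} and Ladyzhenskaya-Seregin \cite{LS}, who use compactness, and by
Kukavica \cite{K}, who uses the backward heat kernel and Morrey spaces. For
director models of liquid crystals see Lin-Liu \cite{LL} and Koch \cite{Koch}. The
method of \cite{DHW} has since been adapted to other models \cite{DW, DW2}, but we
know of no other proof of their result, which is the following.

\begin{Theorem}[Du-Hu-Wang]\label{main}
Let $\uu_0\in{\bf H}$ and $Q_0\in H^1(\Omega,\cS)$. Assume that
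$Q_0\in L^\infty(\R^3)$ in case {\rm(i)}, and that $G(Q_0)\in L^1(\T^3)$ in case
{\rm(ii)}. Then \eqref{BE}--\eqref{IC} has a global suitable weak solution which is
smooth outside a relatively closed set $\Sigma\subset\Omega\times(0,\infty)$ with
$\mathcal P^1(\Sigma)=0$, in the following sense.
\begin{enumerate}
\item[(a)] For every $k\ge0$, $\nabla^k\uu$ and $\nabla^kQ$ are locally Lipschitz
functions of $(x,t)$ in $(\Omega\times(0,\infty))\setminus\Sigma$.
\item[(b)] The projection $\cT$ of $\Sigma$ to the time axis is closed in
$(0,\infty)$, $\mathcal H^{1/2}(\cT)=0$, and $(\uu,Q)$ is $C^\infty$ in all
variables in $\Omega\times((0,\infty)\setminus\cT)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In \cite{DHW} the conclusion is written as
$(\uu,Q)\in C^\infty(\Omega\times(0,\infty)\setminus\Sigma)$. If this is read as
including time derivatives of all orders at points $(x,t)\notin\Sigma$ with
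$t\in\cT$, then that part is not proved here, and the argument of \cite{DHW} does
not prove it either. The estimates there (Lemma 5.4) bound spatial derivatives.
Smoothness in $t$ is then attributed to the interior theory of the Stokes system,
which does not provide it. Indeed, as in Serrin \cite{Serrin}, $\uu=\gamma(t)$,
$P=-\gamma'(t)\cdot x$, $Q=0$ is a local solution, with equality in \eqref{lei},
for every $C^1$ curve $\gamma$, however small. To our knowledge the question is
open already for the Navier-Stokes equation, that is, for $Q\equiv0$; see
\cite[\S1.4]{BH}.
\end{Remark}

The proof rests on four observations.
\begin{enumerate}
\item The field $\vv=(\uu,\nabla Q)$ solves a system in divergence form whose
principal part is the Laplacian plus a skew term $\Dv(S(Q)\nabla\vv)$. The skewness
is the cancellation used in \cite{PZ, DHW}. In this form it has to be checked only
once.

\item We mollify the velocity in the manner of Leray \cite{Leray} (compare
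\cite{PZ1}) and leave $F$ alone. The approximate system is a semilinear heat
equation, and the classical maximum principle applies to it. Wilkinson
\cite{Wilkinson} observed that $G(Q)$ satisfies a parabolic inequality. If the term
$-\nu|G'(Q)|^2$ in that inequality is kept, it acts as a quadratic absorption and
gives
$$G(Q)\le\frac\kappa\nu+\frac1{\nu t}.$$
This replaces the retarded mollification, the Galerkin scheme, the Moreau-Yosida
regularization and the $L^1$--$L^\infty$ estimate for drift-diffusion equations
used in \cite{DHW}.

\item Let $A$ and $B$ be the scaled energy and dissipation of $\vv$ on a cylinder.
Since $\nabla Q$ is part of $\vv$, the error made by freezing $Q$ in $S(Q)$ has the
same size as the quadratic terms: all have squared $L^2_tL^{3/2}_x$ norm $O(AB)$.
Linear energy estimates for a mollification of $\vv$ then give decay inequalities
with error $O(AB)$, for solutions of any size (Lemma \ref{decay}). If $B$ is small,
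they force $A$ to become small. If $A$ is small, they force the oscillation of $\vv$
to decay, so that $\vv$ is bounded. This one lemma replaces the blow-up argument,
the Riesz potential estimates in Morrey spaces and the separate A-B-C-D iteration of
\cite{DHW}. Decay of the oscillation is the strategy of \cite{Lin, LS}, a single
iteration starting from the smallness of $B$ occurs in \cite{K}, and comparison
with a mollification is familiar from Schoen-Uhlenbeck \cite{SU}.

\item Because the previous step gives $\vv\in L^\infty$, and not just
$\vv\in L^p$, higher regularity follows from the same linear energy estimate. No
nonlinear higher order energy inequality is needed.
\end{enumerate}
Apart from the stated properties of $G$, we quote only textbook tools: the
Sobolev-Poincar\'e, Gagliardo-Nirenberg and Calder\'on-Zygmund inequalities,
interior estimates for the Laplacian, the contraction principle, the Aubin-Lions
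lemma and Vitali's covering lemma.

In \S2 we rewrite the system and the local energy inequality in terms of $\vv$. The
solution is constructed in \S3, using maximum principles that are proved in \S4.
Section 5 contains the decay lemma and the criterion for boundedness. Section 6
treats higher regularity and concludes the proof of Theorem \ref{main}.

\section{The local energy inequality}

This section collects the algebra used in the rest of the paper. For symmetric
$Q,H$ and antisymmetric $W$, cyclicity of the trace gives
\begin{equation}\label{trace}
[W,Q]:H=-W:[Q,H].
\end{equation}
If $h$ is a smooth function on $\cD$ that is invariant under rotations, then
\begin{equation}\label{invariant}
h'(Q):[W,Q]=0,\qquad [Q,h'(Q)]=0,\qquad h'(0)=0.
\end{equation}
The first identity is the derivative of $h(e^{sW}Qe^{-sW})$ at $s=0$. The second
follows from it by \eqref{trace}. The third holds because $h'(0)$ is traceless and
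commutes with all rotations. In particular $f(0)=0$, and $f$ can be deleted from the
commutators in \eqref{BE} and \eqref{lei}.

Let $V=\R^3\times\cS^3$, with elements $\vv=(\uu,q)$, $q=(q_1,q_2,q_3)$. A
{\it flux} is a triple $X=(X_1,X_2,X_3)\in V^3$; its components are
$X^u_{ij}\in\R$ and $X^q_{kj}\in\cS$. We put $\Dv X=\pa_jX_j$ and
$\vv\cdot X=(\vv\cdot X_j)_j\in\R^3$, and we regard $\nabla\vv$ as the flux
$(\pa_j\vv)_j$. With $W$ the antisymmetric part of $X^u$, define two fluxes and a
vector by
\begin{align*}
S(Q)X&=\big([Q,X^q_{ll}]_{ij},\ \delta_{kj}[W,Q]\big),\\
N(\vv)&=\big(u_iu_j+q_i:q_j-\tfrac12|q|^2\delta_{ij},\ \delta_{kj}u_lq_l\big),\\
\Pi_j(\vv)&=\tfrac12|\uu|^2u_j+(u_lq_l):q_j.
\end{align*}
Thus $S(Q)X$ is bilinear in $(Q,X)$, $N$ is quadratic and $\Pi$ is cubic. By
\eqref{trace},
\begin{equation}\label{skew}
(S(Q)X)_j\cdot X_j=0\qquad\text{for all }Q\in\cS,\ X\in V^3.
\end{equation}
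If $\vv\in H^1_{\rm loc}$ satisfies $\Dv\uu=0$ and $\pa_jq_k=\pa_kq_j$, then
$\Dv N(\vv)=(\uu\cdot\nabla\uu+q:\pa_jq_j,\ \nabla(u_lq_l))$, and therefore
\begin{equation}\label{cubic}
\vv\cdot\Dv N(\vv)=\Dv\Pi(\vv).
\end{equation}
The two constraints, and hence \eqref{cubic}, persist when a constant is subtracted
from $\vv$.

From now on
$$\vv=(\uu,\nabla Q),\qquad g=(0,-f'(Q)\nabla Q).$$
We consider weak solutions with the following property:
\begin{equation}\label{range}
\text{for each $\delta>0$, $Q$ takes values in a compact subset of $\cD$ for
$t>\delta$.}
\end{equation}

\begin{Lemma}\label{form}
A weak solution with \eqref{range} satisfies
\begin{equation}\label{system}
\pa_t\vv+(\nabla P,0)=\Dv\big(\nabla\vv+S(Q)\nabla\vv-N(\vv)\big)+g.
\end{equation}
With $\cR\sigma=(-\Delta)^{-1}\pa_i\pa_j\sigma_{ij}$, and with $P$ normalized to
have mean zero if $\Omega=\T^3$,
\begin{equation}\label{pressure}
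P=\cR N^u(\vv)\in L^2_tL^{3/2}_x(\Omega_T)\qquad\text{for all }T<\infty.
\end{equation}
For any fixed $\xi\in V$ and $\ww=\vv-\xi$, inequality \eqref{lei} is equivalent to
\begin{equation}\label{leiw}
\begin{split}
&\int_\Omega|\ww|^2\phi(x,t)\,dx+2\int_{\Omega_t}|\nabla\vv|^2\phi
\le\int_{\Omega_t}\big\{|\ww|^2(\pa_t+\Delta)\phi+2\phi\,g\cdot\ww\big\}\\
&\qquad+2\int_{\Omega_t}\big(\Pi(\vv)-\xi\cdot N(\vv)+P\ww^u
-\ww\cdot S(Q)\nabla\vv\big)\cdot\nabla\phi,
\end{split}
\end{equation}
where $\ww^u$ is the $\R^3$ component of $\ww$.
\end{Lemma}

\begin{proof}
Equation \eqref{system} consists of \eqref{BE}$_2$ and the gradient of
\eqref{BE}$_1$. Since $(S(Q)\nabla\vv)^u$ is antisymmetric, the divergence of the
first component is $-\Delta P=\pa_i\pa_jN^u_{ij}(\vv)$. As
$P(t)\in L^{3/2}(\Omega)$ for a.e.\ $t$, Liouville's theorem gives
$P=\cR N^u(\vv)$. By the Calder\'on-Zygmund inequality,
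$\|P\|_{L^{3/2}}\lesssim\|\vv\|_{L^3}^2\lesssim\|\vv\|_{L^2}\|\vv\|_{H^1}$, which
proves \eqref{pressure}.

Integration by parts gives
$$\int_\Omega|\nabla^2Q|^2\phi=\int_\Omega|\Delta Q|^2\phi
-\int_\Omega(\nabla Q\otimes\nabla Q-|\nabla Q|^2I_3):\nabla^2\phi .$$
After this substitution, \eqref{lei} agrees term by term with \eqref{leiw} for
$\xi=0$. To pass to general $\xi$, subtract equation \eqref{system} tested with
$2\xi\phi$, and add the identity
$\int_\Omega|\xi|^2\phi(x,t)\,dx=\int_{\Omega_t}|\xi|^2(\pa_t+\Delta)\phi$.
\end{proof}

\section{Existence of suitable weak solutions}

Here we prove the first half of Theorem \ref{main}, for both potentials at once.

\begin{Proposition}\label{exist}
For data as in Theorem \ref{main}, there is a global suitable weak solution
satisfying \eqref{range}.
\end{Proposition}

We need the following bounds for smooth solutions. Their proof is postponed to \S4.

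\begin{Lemma}\label{max}
Let $Q\in\bigcap_kC^\infty([0,T],H^k(\Omega))$ take values in $\cD$ and solve
$$\pa_tQ+{\bf d}\cdot\nabla Q-[W,Q]=\Delta Q-f(Q),$$
where ${\bf d}$ and $W$ are smooth and bounded, $\Dv{\bf d}=0$, and $W$ is
antisymmetric. In case {\rm(i)},
\begin{equation}\label{maxLdG}
|Q|\le\max\{\|Q(0)\|_{L^\infty},\,M_0(a,b,c)\}.
\end{equation}
In case {\rm(ii)},
\begin{equation}\label{maxBM}
G(Q)\le\frac\kappa\nu+\min\Big\{\max_\Omega G(Q(0)),\ \frac1{\nu t}\Big\},
\end{equation}
\begin{equation}\label{fL2}
\int_{\Omega_T}|f(Q)|^2\le2\nu\int_\Omega G(Q(0))+\kappa^2T.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $J$ be convolution in $x$ with an even, nonnegative mollifier supported in
$B_\eps$, and put
$$\tau=[Q,\Delta Q]-\nabla Q\otimes\nabla Q+\tfrac12|\nabla Q|^2I_3.$$
We solve
\begin{equation}\label{approx}
\begin{cases}
\pa_tQ+J\uu\cdot\nabla Q-[J\omega,Q]=\Delta Q-f(Q),\\
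\pa_t\uu+J\uu\cdot\nabla\uu+\nabla P=\Delta\uu+J\Dv\tau,\qquad\Dv\uu=0,\\
(\uu,Q)|_{t=0}=(J\uu_0,JQ_0).
\end{cases}
\end{equation}
In case (i), $\|JQ_0\|_{L^\infty}\le\|Q_0\|_{L^\infty}$. In case (ii), convexity
shows that the continuous function $JQ_0$ takes values in $\cD$ and that
$\int G(JQ_0)\le\int G(Q_0)$.

\smallskip
\noindent{\it Step 1. Local solutions.} After the Leray projection is applied,
\eqref{approx} takes the form $\pa_tU-\Delta U=\cN(U)$ for $U=(\uu,Q)$. For
$s\ge2$, the map $\cN:H^s\to H^{s-1}$ is bounded and Lipschitz on every bounded set
on which $Q$ takes values in a fixed compact subset of $\cD$. Also
$$\|e^{t\Delta}\|_{H^{s-1}\to H^{s+1/2}}\lesssim1+t^{-3/4}.$$
The contraction principle, applied to Duhamel's formula, gives a maximal solution
in $C([0,T_*),H^2)$. It continues as long as $\|U\|_{H^2}$ stays bounded and $Q$
stays in a compact subset of $\cD$. The data lie in every $H^s$, and each use of
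Duhamel's formula gains half a derivative. Hence $U\in C^\infty([0,T_*),H^k)$ for
all $k$. By Lemma \ref{max}, $Q$ does stay in a compact subset of $\cD$, and $|Q|$
is bounded independently of $\eps$.

\smallskip
\noindent{\it Step 2. The energy identity.} Let $\phi$ be a test function, or
$\phi\equiv1$, and put $\tilde\vv=(J\uu,\nabla Q)$. Multiply \eqref{approx}$_2$ by
$\phi\uu$ and the gradient of \eqref{approx}$_1$ by $\phi\nabla Q$. The coupling
terms contribute
\begin{align*}
&\int_\Omega\big\{J(\phi\uu)\cdot\Dv\tau
+\phi\,\pa_kQ:\pa_k([J\omega,Q]-J\uu\cdot\nabla Q)\big\}\\
&\qquad=e+\int_\Omega\phi\,\big\{\tilde\vv\cdot\Dv(S(Q)\nabla\tilde\vv)
-\pa_j\big((J\uu\cdot\nabla Q):\pa_jQ\big)\big\},
\end{align*}
where $e=-\int_\Omega\tau:\nabla(J(\phi\uu)-\phi J\uu)$. Integrating by parts and
using \eqref{skew}, we find
\begin{equation}\label{energy}
\begin{split}
&\frac d{dt}\int_\Omega|\vv|^2\phi+2\int_\Omega|\nabla\vv|^2\phi
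=\int_\Omega\big\{|\vv|^2(\pa_t+\Delta)\phi+2\phi\,g\cdot\vv\big\}\\
&\qquad\qquad+2\int_\Omega\big(\tilde\Pi+P\uu
-\tilde\vv\cdot S(Q)\nabla\tilde\vv\big)\cdot\nabla\phi+2e,
\end{split}
\end{equation}
with $\tilde\Pi_j=\frac12|\uu|^2Ju_j+(J\uu\cdot\nabla Q):\pa_jQ$.

\smallskip
\noindent{\it Step 3. Uniform bounds and global existence.} There is $\Lambda$,
independent of $\eps$, such that $f'\ge-\Lambda$ on a convex set containing $0$ and
the range of $Q$. In case (i) this follows from \eqref{maxLdG}, and in case (ii) we
take $\Lambda=\kappa$. Thus $g\cdot\vv\le\Lambda|\nabla Q|^2$ and
$-Q:f(Q)\le\Lambda|Q|^2$. Take $\phi\equiv1$ in \eqref{energy}, so that $e=0$, and
test \eqref{approx}$_1$ with $Q$. Gronwall's inequality gives, for $T<T_*$,
\begin{equation}\label{uniform}
\sup_{t\le T}\|(Q,\vv)\|_{L^2}^2+\int_{\Omega_T}|\nabla\vv|^2
\le2e^{2\Lambda T}\big(\|\uu_0\|_{L^2}^2+\|Q_0\|_{H^1}^2\big).
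\end{equation}
Suppose that $T_*<\infty$. By \eqref{uniform}, $J\uu$ is bounded in $W^{2,\infty}$
and $\|\tau\|_{L^1}\lesssim\|Q\|_{H^2}$. Hence
$\|\cN(U)\|_{H^1}\le K_\eps\|U\|_{H^2}$ on $[0,T_*)$. The $H^2$ energy estimate for
the heat equation then keeps $\|U\|_{H^2}$ bounded, which contradicts Step 1. So
$T_*=\infty$.

The remaining bounds are uniform in $\eps$ for each fixed $T$. An integration by
parts gives $\|\nabla Q\|_{L^4}^2\lesssim\|Q\|_{L^\infty}\|\nabla^2Q\|_{L^2}$, so
$\tau$ is bounded in $L^2(\Omega_T)$. So is $f(Q)$, by $|f(Q)|\lesssim|Q|$ in case
(i) and by \eqref{fL2} in case (ii). Since $\cR$ annihilates antisymmetric
matrices, $P=\cR(\uu\otimes J\uu-J\tau)$ is bounded in $L^2_tL^{3/2}_x$, as in
Lemma \ref{form}. The equations now bound $\pa_t(Q,\vv)$ in
$L^2(0,T;W^{-1,3/2}(B))$ for every ball $B$. Finally,
$$\|J(\psi h)-\psi Jh\|_{L^2}\le\eps\|\nabla\psi\|_{L^\infty}\|h\|_{L^2}.$$
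Applying this with $(\psi,h)=(\phi,\nabla\uu)$ and $(\nabla\phi,\uu)$, we get
$\int_0^T|e|\,dt=O(\eps)$ for each test function $\phi$.

\smallskip
\noindent{\it Step 4. The limit.} We now display the index $\eps$. By the
Aubin-Lions lemma \cite{Simon}, $(Q^\eps,\vv^\eps)$ is precompact in
$L^2(B\times(0,T))$ and in $C([0,T],W^{-1,3/2}(B))$. By \eqref{uniform} it is
bounded in $L^{10/3}(\Omega_T)$. Along a diagonal sequence $\eps\to0$ we therefore
have, for all $B$ and $T$,
$$\begin{cases}
Q^\eps\to Q\ \text{ boundedly a.e.},\qquad
\vv^\eps,\tilde\vv^\eps\to\vv\ \text{ in }L^3(B\times(0,T)),\\
\nabla\vv^\eps,\nabla\tilde\vv^\eps\rightharpoonup\nabla\vv
\ \text{ in }L^2(\Omega_T),\qquad
P^\eps\rightharpoonup P\ \text{ in }L^{3/2}(\Omega_T),\\
\vv^\eps(t)\rightharpoonup\vv(t)\ \text{ in }L^2(\Omega)\text{ for every }t.
\end{cases}$$
By \eqref{maxLdG} or \eqref{maxBM}, for $t>\delta$ all the $Q^\eps$ take values in
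one compact subset of $\cD$. This proves \eqref{range}. It also shows that
$f'(Q^\eps)\to f'(Q)$ boundedly a.e.\ in $\{t>\delta\}$, and that
$f(Q^\eps)\to f(Q)$ a.e., hence weakly in $L^2(\Omega_T)$.

Each product in the weak form of \eqref{approx}, and in the time integral of the
right side of \eqref{energy} other than $e$, contains at most one factor that
converges only weakly. So all of them pass to the limit. The integrated left side of
\eqref{energy} is lower semicontinuous when $\phi\ge0$. The limit is thus a weak
solution that satisfies \eqref{leiw} with $\xi=0$, and it is suitable by Lemma
\ref{form}.
\end{proof}

\section{Maximum principles}

The bound \eqref{maxLdG} is well known (see \cite{GR, DHW}), and inequality
\eqref{sub} below for $h=G$ is due to Wilkinson \cite{Wilkinson}.

\begin{proof}[Proof of Lemma \ref{max}]
Let $L=\pa_t+{\bf d}\cdot\nabla-\Delta$. If a smooth function $y$ attains its
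maximum over $\Omega\times[0,T]$ at a positive time, then $Ly\ge0$ at that point.
If $h$ is smooth, convex and invariant under rotations, the chain rule and
\eqref{invariant} give
\begin{equation}\label{sub}
Lh(Q)\le-h'(Q):f(Q).
\end{equation}

In case (i), take $h=\frac12|Q|^2$. Since $c>0$, there is $M_0$ such that
$$Q:f(Q)=a|Q|^2-b\tr(Q^3)+c|Q|^4>0\qquad\text{for }|Q|>M_0.$$
As $Q\in C([0,T],H^2)$, it tends to zero at spatial infinity uniformly in $t$, so
$|Q|$ attains its maximum. By \eqref{sub}, this happens at $t=0$ or at a point
where $|Q|\le M_0$. This is \eqref{maxLdG}.

In case (ii), take $h=G$. On $\cD$ we have $|Q|\le1$. Convexity, together with
$G(0)=0$ and $G'(0)=0$, gives
$$0\le G(Q)\le G'(Q):Q\le|G'(Q)|.$$
Put $y=G(Q)-\kappa/\nu$. Since $f=\nu G'-\kappa Q$, at points where $y>0$ we obtain
$$Ly\le-|G'(Q)|\big(\nu|G'(Q)|-\kappa\big)\le-\nu y^2.$$
So $y$ has no positive maximum at a positive time. Moreover, at a positive maximum
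of $ty$ we have $0\le L(ty)\le y-\nu ty^2$, that is, $ty\le1/\nu$. These two facts
prove \eqref{maxBM}. Finally, integrating \eqref{sub} over $\T^3$ gives
$$\nu\frac d{dt}\int_\Omega G(Q)\le-\int_\Omega(f(Q)+\kappa Q):f(Q)
\le-\frac12\int_\Omega|f(Q)|^2+\frac{\kappa^2}2,$$
and \eqref{fL2} follows because $G\ge0$.
\end{proof}

\section{Partial regularity, Part I: boundedness}

In this section and the next, $(\uu,P,Q)$ is any suitable weak solution satisfying
\eqref{range}. Fix $\delta>0$, and let $M$ bound $|Q|+|f'(Q)|$ for $t>\delta$. All
cylinders lie in $\{t>\delta\}$ and have radius at most $\frac14$. Constants implied
by $\lesssim$ depend only on $M$.

Fix a center $z_0=(x_0,t_0)$. Write $B_r=B_r(x_0)$ and $I_r=(t_0-r^2,t_0+r^2)$, and
let $(h)_r(t)$ be the mean of $h(\cdot,t)$ over $B_r$. For $\xi\in V$ define
\begin{align*}
A(r,\xi)&=\frac1r\esssup_{t\in I_r}\|\vv-\xi\|_{L^2(B_r)}^2,&
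B(r)&=\frac1r\int_{I_r}\|\nabla\vv\|_{L^2(B_r)}^2\,dt,\\
C(r,\xi)&=\frac1{r^2}\int_{I_r}\|\vv-\xi\|_{L^3(B_r)}^2\,dt,&
D(r)&=\frac1{r^2}\int_{I_r}\|P-(P)_r\|_{L^{3/2}(B_r)}^2\,dt.
\end{align*}
These are modeled on the quantities of \cite{CKN, Lin}, but all four are quadratic.
Put $\Psi(r,\xi)=A(r,\xi)+B(r)+D(r)$ and
$$\Phi(r)=\Psi(r,0),\qquad\Psi(r)=\inf_{\xi\in V}\Psi(r,\xi),\qquad
E(r)=A(r,0)\big(B(r)+r^4\big).$$
Thus $\Phi$ measures the size of the solution, $\Psi$ measures its oscillation, and
$E$ is the error term. We write $\Phi(z_0,r)$ and $B(z_0,r)$ when the center matters.

In the proofs of Lemmas \ref{cacc} and \ref{decay} we rescale $\PP_r(z_0)$ to
$\PP_1=\PP_1(0)$. That is, we replace $(\vv,P,Q,g)$ by
$(r\vv,r^2P,Q,r^3g)(x_0+rx,t_0+r^2t)$ and $\xi$ by $r\xi$. This preserves
\eqref{system}, \eqref{leiw} and the relation $\vv=(\uu,\nabla Q)$. It turns
$A,B,C,D$ at radius $\rho r$ into the same quantities at radius $\rho$, and it gives
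$|g|\le Mr^2|\vv|$. With $\|\cdot\|_p$ the norm of $L^p(B_1)$, we then have
\begin{equation}\label{error}
\int_{-1}^1\big(\|\vv\|_2^2\|\nabla\vv\|_2^2+\|g\|_2^2\big)\,dt\lesssim E(r).
\end{equation}

The local energy inequality is used only in the following lemma.

\begin{Lemma}\label{cacc}
For every $\xi\in V$, $\ \Psi(r/2,\xi)\lesssim C(r,\xi)+D(r)+E(r)$.
\end{Lemma}

\begin{proof}
Since $D(r/2)\le16D(r)$, we only need to bound $A$ and $B$. Rescale, and use
\eqref{leiw} with $\phi=\eta^2$, where $\eta\in C_0^\infty(\PP_1)$ equals $1$ on
$\PP_{1/2}$. We estimate the right side at a fixed time. As $\Dv\ww^u=0$, we may
replace $P$ by $P-(P)_1$. By the inequalities of H\"older and Young, the terms that
do not contain $\Pi$ or $N$ are then at most $\int|\nabla\vv|^2\phi$ plus a
constant times
$$\|\ww\|_3^2+\|P-(P)_1\|_{3/2}^2+\|g\|_2^2.$$
For the remaining term put $\yy=\vv-(\vv)_1=\ww-(\ww)_1$. Using \eqref{cubic} first
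for $\vv$ and then for $\yy$, we get
\begin{align*}
&\int(\Pi(\vv)-\xi\cdot N(\vv))\cdot\nabla\phi=-\int\phi\,\ww\cdot\Dv N(\vv)\\
&\quad=\int\Pi(\yy)\cdot\nabla\phi-\int\phi\,\yy\cdot\Dv\big(N(\vv)-N(\yy)\big)
-(\ww)_1\cdot\int\phi\Dv N(\vv).
\end{align*}
Since $N$ is quadratic, $|\Dv(N(\vv)-N(\yy))|\lesssim|(\vv)_1||\nabla\vv|$. Hence
the last line is bounded by a constant times
$$\|\yy\|_2\|\yy\|_6\|\yy\|_3+|(\vv)_1|\,\|\nabla\vv\|_2\|\yy\|_2
+|(\ww)_1|\,\|\vv\|_2\|\nabla\vv\|_2\lesssim\|\vv\|_2\|\nabla\vv\|_2\|\ww\|_3.$$
Here we used $\|\yy\|_2\le\|\vv\|_2$, $\|\yy\|_6\lesssim\|\nabla\vv\|_2$ and
$\|\yy\|_3\le2\|\ww\|_3$. Now integrate in time, absorb $\int|\nabla\vv|^2\phi$
into the left side, and apply Young's inequality and \eqref{error}.
\end{proof}

The only fact we need about linear systems is their energy estimate.

\begin{Lemma}\label{linear}
Let $\bar Q:\PP_R\to\cS$ be measurable with $|\bar Q|\le M$, and let
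$X,h\in L^2(\PP_R)$. If $\ww\in L^2_tH^1_x(\PP_R)$ solves
$$\pa_t\ww=\Dv\big(\nabla\ww+S(\bar Q)\nabla\ww+X\big)+h,$$
then for $\rho<R$
$$\|\ww\|_{L^\infty_tL^2_x(\PP_\rho)}^2+\|\nabla\ww\|_{L^2(\PP_\rho)}^2
\le K(M,\rho,R)\int_{\PP_R}\big(|\ww|^2+|X|^2+|h|^2\big).$$
\end{Lemma}

\begin{proof}
Since $\pa_t\ww\in L^2_tH^{-1}_x$, we may test with $\eta^2\ww$ for a cut-off
function $\eta$. By \eqref{skew}, the term containing $S$ is bounded by a constant
times $\int\eta|\nabla\ww|\,|\nabla\eta||\ww|$. Young's inequality finishes the
proof.
\end{proof}

We come to the main estimate. It has no smallness hypothesis.

\begin{Lemma}\label{decay}
There is $K=K(M)$, and for each $\theta\in(0,\frac14]$ there is
$K_\theta=K_\theta(M)$, such that
\begin{align}
\Phi(\theta r)&\le K\theta^2\,\Phi(r)+K_\theta E(r),\label{decay1}\\
\Psi(\theta r)&\le K\theta^4\,\Psi(r)+K_\theta E(r).\label{decay2}
\end{align}
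\end{Lemma}

\begin{proof}
Rescale, and write $E=E(r)$. Fix $\xi\in V$ and put $\ww=\vv-\xi$, $\rho=2\theta$
and $\ell=\rho^6$. The letter $Y$ stands for any quantity of the form
$K\Psi(1,\xi)+K_\theta E$ with $K$ independent of $\theta$. It may change from line
to line.

\smallskip
\noindent{\it Step 1. Freezing the coefficient.} Let $\bar Q(t)=(Q)_1(t)$. Then
\eqref{system} reads
\begin{equation}\label{frozen}
\pa_t\ww=\Dv\big(\nabla\ww+S(\bar Q)\nabla\ww\big)+\Dv(X_1-X_2)+g-(\nabla P,0),
\end{equation}
with the fluxes $X_1=S(Q-\bar Q)\nabla\vv$ and $X_2=N(\vv)-(N(\vv))_1$. By the
Sobolev-Poincar\'e inequality,
\begin{align*}
\|X_1\|_{3/2}&\lesssim\|Q-\bar Q\|_6\|\nabla\vv\|_2\lesssim\|\vv\|_2\|\nabla\vv\|_2,\\
\|X_2\|_{3/2}&\lesssim\|\nabla(N(\vv))\|_1\lesssim\|\vv\|_2\|\nabla\vv\|_2.
\end{align*}
Write $P-(P)_1=P_1+P_2$, where $P_1=\cR({\bf 1}_{B_1}X_2^u)$ is computed on $\R^3$.
The Calder\'on-Zygmund inequality and \eqref{error} give
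\begin{equation}\label{small}
\int_{-1}^1\|(X_1,X_2,g,P_1)\|_{3/2}^2\,dt\lesssim E.
\end{equation}
By \eqref{pressure}, $P_2(\cdot,t)$ is harmonic in $B_1$, so
\begin{equation}\label{harmonic}
\int_{-1}^1\|P_2\|_{C^5(B_{7/8})}^2\,dt\lesssim D(1)+E.
\end{equation}
Since $\|P_2-(P_2)_\rho\|_{L^{3/2}(B_\rho)}\lesssim
\rho^3\|\nabla P_2\|_{L^\infty(B_\rho)}$, these two bounds imply
\begin{equation}\label{Dbound}
D(\rho)\le\rho^4Y.
\end{equation}

\smallskip
\noindent{\it Step 2. The mollified solution.} Let the subscript $\ell$ denote
convolution in $x$ with a standard mollifier supported in $B_\ell$. Because
$\bar Q$ does not depend on $x$, \eqref{frozen} gives
\begin{equation}\label{mollified}
\pa_t\ww_\ell=\Dv\big(\nabla\ww_\ell+S(\bar Q)\nabla\ww_\ell\big)+h
\quad\text{in }\PP_{3/4},
\end{equation}
where $h=\Dv(X_1-X_2)_\ell+g_\ell-(\nabla(P_1+P_2)_\ell,0)$. We have
$$\int_{-1}^1\|h\|_{H^4(B_{3/4})}^2\,dt\le Y.$$
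Indeed, \eqref{harmonic} bounds the contribution of $P_2$ independently of $\ell$.
The other terms cost negative powers of $\ell$, but by \eqref{small} these powers
multiply only $E$.

The spatial derivatives of $\ww_\ell$ solve \eqref{mollified} with $h$ replaced by
its derivatives. Apply Lemma \ref{linear} to the derivatives of order $0,1,\dots,4$
in turn, on fixed cylinders shrinking from $\PP_{3/4}$ to $\PP_{1/2}$. Starting from
$\int_{\PP_{3/4}}|\ww_\ell|^2\le2A(1,\xi)$, we obtain
$\|\ww_\ell\|_{L^\infty_tH^4_x(\PP_{1/2})}^2\le Y$. The embedding $H^4\subset C^2$
and equation \eqref{mollified} now give
$$\|\ww_\ell\|_{L^\infty_tC^2_x(\PP_{1/2})}^2
+\|\pa_t\ww_\ell\|_{L^2_tL^\infty_x(\PP_{1/2})}^2\le Y.$$
So $\ww_\ell$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$, and
\begin{equation}\label{pointwise}
|\ww_\ell|^2\le Y,\qquad|\ww_\ell-\ww_\ell(0,0)|^2\le\rho^2Y
\qquad\text{in }\PP_\rho.
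\end{equation}

\smallskip
\noindent{\it Step 3. Return to $\vv$.} On $B_{1/2}$, the difference
$\ww-\ww_\ell$ has $L^2$ norm $\lesssim\ell\|\nabla\vv\|_2$ and $L^6$ norm
$\lesssim\|\nabla\vv\|_2$. By interpolation,
$$\frac1{\rho^2}\int_{-1}^1\|\ww-\ww_\ell\|_{L^3(B_{1/2})}^2\,dt
\lesssim\frac\ell{\rho^2}B(1)=\rho^4B(1).$$
Together with \eqref{pointwise} this gives, for $\xi'=\xi+\ww_\ell(0,0)$,
$$C(\rho,\xi)\le\rho^2Y,\qquad C(\rho,\xi')\le\rho^4Y.$$
We insert these bounds, \eqref{Dbound} and $E(\rho r)\le\rho^{-2}E$ into Lemma
\ref{cacc}, applied at the original radius $\rho r$. The result is
$$\Psi(\theta,\xi)\le\theta^2Y,\qquad\Psi(\theta,\xi')\le\theta^4Y.$$
The first inequality with $\xi=0$ is \eqref{decay1}. Taking the infimum over $\xi$
in the second gives \eqref{decay2}.
\end{proof}

Both regularity criteria now follow by iteration.

\begin{Theorem}\label{criterion}
There is $\eps_0=\eps_0(M)>0$ with the following properties.
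\begin{enumerate}
\item[(1)] If $\Phi(z,r)+r^4\le\eps_0$, and $z$ is a Lebesgue point of $\vv$ with
respect to parabolic cylinders, then $|\vv(z)|\lesssim1/r$.
\item[(2)] If $\limsup_{r\to0}B(z_0,r)<\eps_0$, then $\vv$ is essentially bounded
near $z_0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix $\theta\le\frac14$ with $K\theta\le\frac12$, and put
$\eps_0=\theta^3/(2K_\theta)$. Since $A(r,0)\le\Phi(r)$, \eqref{decay1} shows that
\begin{equation}\label{step}
B(r)+r^4\le\eps_0\quad\Longrightarrow\quad\Phi(\theta r)\le\theta\,\Phi(r).
\end{equation}

(1) Let $r_k=\theta^kr$. As $B\le\Phi$, \eqref{step} and induction give
$\Phi(r_k)+r_k^4\le\eps_0$ for all $k$. As $B\le\Psi$, it follows that
$E(r_k)\le\eps_0(\Psi(r_k)+r_k^4)$. Then \eqref{decay2} yields
$$\Psi(r_{k+1})+r_{k+1}^4\le\theta^3\big(\Psi(r_k)+r_k^4\big),$$
so that $\Psi(r_k)\le\theta^{3k}\eps_0$. Let $m_k$ be the mean of $\vv$ over
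$\PP_{r_k}(z)$. Then $|m_0|^2\lesssim r^{-2}$ and
$$|m_{k+1}-m_k|^2\lesssim r_k^{-5}\inf_\xi\int_{\PP_{r_k}(z)}|\vv-\xi|^2
\lesssim r_k^{-2}\Psi(r_k)\lesssim\theta^kr^{-2}.$$
Summing the square roots, we get $|\vv(z)|=\lim|m_k|\lesssim1/r$.

(2) The hypothesis of \eqref{step} holds at $z_0$ for all small radii, so
$\Phi(z_0,\theta^kr_0)\to0$ for some $r_0$. Choose $r$ with
$16\Phi(z_0,2r)+r^4\le\eps_0$. For $z\in\PP_r(z_0)$ we have
$\PP_r(z)\subset\PP_{2r}(z_0)$, and hence $\Phi(z,r)\le16\Phi(z_0,2r)$. Thus (1)
applies at almost every point of $\PP_r(z_0)$.
\end{proof}

\section{Partial regularity, Part II: smoothness}

It remains to pass from boundedness to smoothness and to measure the singular set.
We use a standard consequence of the H\"older and Gagliardo-Nirenberg inequalities.
On a ball, or on $\Omega$, if $|\beta_1|+\dots+|\beta_m|\le n$, then
\begin{equation}\label{moser}
\big\||\pa^{\beta_1}\vv|\cdots|\pa^{\beta_m}\vv|\big\|_{L^2}
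\le K\|\vv\|_{L^\infty}^{m-1}\|\vv\|_{H^n},
\end{equation}
where $K$ depends on $m$, $n$ and the domain.

\begin{Lemma}\label{higher}
If $\vv$ is bounded in a cylinder $\PP$, then $\nabla^k\uu$ and $\nabla^kQ$ are
locally Lipschitz in $\PP$ for every $k\ge0$.
\end{Lemma}

\begin{proof}
All function spaces in this paragraph and the next are local in $\PP$. We show by
induction that $\vv\in L^\infty_tH^k_x\cap L^2_tH^{k+1}_x$. This is known for
$k=0$. Assume it for some $k$, and let $\ww=\pa^\alpha\vv$ be a spatial derivative
of order $k$. By \eqref{system}, $\pa_t\ww=\Dv(\nabla\ww+S(Q)\nabla\ww+X)$, where
$$X=\pa^\alpha\big(S(Q)\nabla\vv\big)-S(Q)\nabla\ww
-\pa^\alpha\big(N(\vv)+(P\delta_{ij},\,f(Q)\delta_{lj})\big).$$
We claim that $X\in L^2_tH^1_x$. Recall that $\nabla Q$ is a component of $\vv$. So,
apart from the pressure, every term of $X$ and $\nabla X$ is a bounded function of
$Q$ times a product of derivatives of $\vv$ of total order at most $k+1$. Such terms
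lie in $L^2$ by \eqref{moser}. In particular $N(\vv)\in L^2_tH^{k+1}_x$. Then
\eqref{pressure} and interior estimates for the Laplacian give
$P\in L^2_tH^{k+1}_x$, which proves the claim.

A spatial difference quotient $D^s\ww=(\ww(\cdot+se_j)-\ww)/s$ solves the same
equation, with $X$ replaced by
$$D^sX+S(D^sQ)\nabla\ww(\cdot+se_j).$$
This flux is bounded in $L^2$ uniformly in $s$, because
$|D^sQ|\le\|\vv\|_{L^\infty}$. Lemma \ref{linear} bounds $D^s\ww$ in
$L^\infty_tL^2_x\cap L^2_tH^1_x$, and letting $s\to0$ completes the induction.

Thus all spatial derivatives of $\uu$ and $Q$ are locally bounded. The same is true
for $P$. To see this near a point $(x,t)\in\PP$, take a spatial cut-off function
$\chi$ that is supported in the base of $\PP$ and equals $1$ near $x$, and write
$$P=\cR\big(\chi N^u(\vv)\big)+\cR\big((1-\chi)N^u(\vv)\big).$$
The first term is bounded in every $H^k$, locally in time. The second has bounded
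spatial derivatives near $x$, because $N(\vv)\in L^\infty_tL^1_x(\Omega_T)$ and
every derivative of the kernel of $\cR$ is bounded away from the origin. Now
\eqref{BE} shows that $\pa_t\nabla^k(\uu,Q)$ is locally bounded for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the solution of Proposition \ref{exist}. Let $\Sigma$ be the set of points of
$\Omega\times(0,\infty)$ near which $\vv$ is not essentially bounded. It is
relatively closed, and Lemma \ref{higher} gives (a).

The measure of $\Sigma$ is estimated by the covering argument of \cite{CKN}. Let
$Z=\Sigma\cap\{\delta<t<T\}$, and let $O$ be an open set with
$Z\subset O\subset\Omega_T$. By Theorem \ref{criterion}(2), each $z\in Z$ is the
center of arbitrarily small cylinders $\PP_r(z)\subset O$ with
$r\le2\eps_0^{-1}\int_{\PP_r(z)}|\nabla\vv|^2$. Vitali's lemma selects disjoint ones
whose fivefold dilations cover $Z$. Therefore
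$$\mathcal P^1(Z)\lesssim\int_O|\nabla\vv|^2.$$
The choice $O=\Omega_T$ shows that $\mathcal P^1(Z)<\infty$, so $Z$ has Lebesgue
measure zero. We may then take $O$ of arbitrarily small measure, and obtain
$\mathcal P^1(Z)=0$. Since $\delta$ and $T$ are arbitrary, $\mathcal P^1(\Sigma)=0$.

We finish with (b). A cylinder of radius $r$ projects to an interval of length
$2r^2$, so $\mathcal H^{1/2}(\cT)=0$. Let $I\subset(\delta,T)$ be a compact interval,
and suppose first that $\Omega=\R^3$. For fixed small $r$, the quantities $B(2r)$,
$C(2r,0)$ and $D(2r)$ at $z=(x,t)$ tend to zero as $|x|\to\infty$, uniformly for
$t\in I$, by dominated convergence. Lemma \ref{cacc} then gives
$$\limsup_{|x|\to\infty}\ \sup_{t\in I}\Phi(z,r)
\lesssim r^3\|\vv\|_{L^\infty_tL^2_x(\Omega_T)}^2.$$
Taking $r$ small and using Theorem \ref{criterion}(1), we see that $\vv$ is bounded
for $t\in I$ and $|x|$ large. Hence $\Sigma$ is bounded in space, locally in time,
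as it trivially is on $\T^3$. It follows that $\cT$ is closed, and that $\vv$ is
bounded on $\Omega\times I$ whenever $I\cap\cT=\emptyset$.

For such $I$, the induction in Lemma \ref{higher} applies on all of $\Omega$, with
cut-off functions in time only and with the pressure estimated directly by
\eqref{pressure}. So $(\uu,Q)$ is bounded in every $H^k(\Omega)$, locally in the
interior of $I$. By \eqref{BE} and \eqref{pressure}, $\pa_t(\uu,Q)$ is a smooth
function of $(\uu,Q)$, from an open subset of $H^{k+3}(\Omega)$ to $H^k(\Omega)$,
for every $k$. Differentiating this relation repeatedly in $t$ proves (b).
\end{proof}

\end{document}
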